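\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\size}{\mathit{size}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Nearly Tight Bounds for the Size of Quantum Circuits\\ of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the number of $r$-qubit gates needed to compute element distinctness in treewidth $t$ lies between $\Omega(\frac{n^2}{2^{O(rt)}\log^2 n})$ and $O(n+\frac{n^2}{2^{\Omega(rt)}\log n})$. The lower bound improves a theorem of de Oliveira Oliveira by a factor of $\log^2 n$. The upper bound shows that the exponential dependence on $rt$ is necessary. The lower bound extends to circuits that err, on one side, on a tenth of the inputs, and in this form it is tight up to a factor of $\log\log n$ for constant $r$ and $t$. The Ne\v{c}iporuk-type inequality behind it is tight up to a constant, even for bounded-error quantum formulas. Finally, for the parity of the number of collisions, we obtain superlinear lower bounds for every treewidth $o(n/\log n)$.

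\medskip\noindent
{\bf Keywords:} Quantum Circuits, Treewidth, Element Distinctness, Ne\v{c}iporuk's Method
\end{abstract}

\section{Introduction}

Superlinear size lower bounds for simple explicit Boolean functions are available only when the circuits are restricted. One of the few techniques that tolerate arbitrary gates is Ne\v{c}iporuk's method of counting subfunctions \cite{Nec}. It shows that Boolean formulas for the $n$-bit element distinctness function $\delta_n$ have size $\Omega(n^2/\log n)$. The method has been adapted to gates with continuous parameters, at the price of one logarithm. Tur\'an and Vatan \cite{TV} obtained an $\Omega(n^2/\log^2 n)$ bound for arithmetic formulas, and Roychowdhury and Vatan \cite{RV} obtained the same bound for bounded-error quantum formulas computing $\delta_n$.

Treewidth interpolates between formulas and general circuits. De Oliveira Oliveira proved that Boolean circuits of treewidth $t$ for $\delta_n$ have size $\Omega(n^2/(2^{O(t)}\log n))$ \cite{O1}. He then proved that quantum circuits of treewidth $t$ with $r$-qubit gates have size $\Omega(n^2/(2^{O(rt)}\log^4 n))$ \cite{O2}. In the latter theorem the gates are arbitrary unitaries, and acceptance probabilities may be arbitrarily close to $1/2$. It is the strongest bound we know of in this model. It leaves open the correct power of the logarithm, the correct dependence on $r$ and $t$, and the situation beyond logarithmic treewidth.

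In this work we address these three questions. Let $\size(n,r,t)$ be the least number of gates needed for $\delta_n$ in the model of \cite{O2}. Our main result (Theorem \ref{thm:main}) is that, for $r\ge3$ and $t\ge1$,
\[
\Omega\left(\frac{n^2}{2^{O(rt)}\log^2 n}\right)\;\le\;\size(n,r,t)\;\le\;O\left(n+\frac{n^2}{2^{\Omega(rt)}\log n}\right).
\]
Hence $\size(n,r,t)=n^2/2^{\Theta(rt)}$ whenever $\log\log n\le rt\le\log n$. The exponential dependence remains necessary if bounded error is required (Theorem \ref{thm:grover}).

For constant $r$ and $t$ the two bounds differ by a factor of $\log n$, and we do not close this gap. We do prove that $\log^2 n$ is the correct power in two senses. First, our lower bound applies to every circuit that accepts all collision-free inputs and errs on at most a tenth of all inputs, and there are such circuits of size $O(n^2\log\log n/\log^2 n)$ (Theorem \ref{thm:relax}). Second, we exhibit a function with Ne\v{c}iporuk bound $\Omega(n^2/\log n)$ whose quantum complexity at constant treewidth is $\Theta(n^2/\log^2 n)$, with or without bounded error (Theorem \ref{thm:exact}). So the logarithm lost in the general inequality of \cite{RV} cannot be recovered.

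Klauck \cite{Kla} states an $\Omega(n^2/\log n)$ lower bound for bounded-error quantum formulas, together with a version of Ne\v{c}iporuk's inequality in terms of VC-dimension. For $\delta_n$ that inequality would yield only $\Omega(n^2/\log^2 n)$. We do not use it, and in fact our example contradicts it (Remark \ref{rem:klauck}).

Our upper bound shows that $\delta_n$ has linear-size circuits of logarithmic treewidth. To obtain superlinear bounds for larger treewidth, one must therefore change the function or bound the error. Either change suffices (Theorem \ref{thm:large}). For constant $r$, the parity of the number of collisions needs superlinear size whenever $t=o(n/\log n)$. With bounded error, $\delta_n$ itself does whenever $t=o(\sqrt{n/\log n})$.

\section{Proof Techniques}

The lower bound refines the argument of \cite{O2}. There, the circuit is viewed as a tensor network, the regions avoiding a block $Y$ of variables are contracted, and Warren's theorem bounds the number of functions computed by networks of the resulting size. That count ranges over all graphs and over all tensors with polynomial entries, and each of these choices costs a logarithm. We observe that all subfunctions on $Y$ share one graph and one family of input tensors. Only the numerical entries of the contracted regions vary. An entropy estimate then extends the bound to circuits that make errors.

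The upper bounds for $\delta_n$ start from the fact that treewidth $t$ accommodates a memory of $\Omega(rt)$ qubits. Such a memory can point into a list of $2^{\Omega(rt)}$ strings, so that all pairs from the list are examined together.

The constructions that limit the logarithmic factor store logarithmically many bits in one real number. In the first, short prefixes single out a candidate collision, and one linear equation verifies it. In the second, $2^m$ rotation angles encode a table of $\Omega(m2^m)$ bits, any one of which can be read with bounded error.

For large treewidth we replace the counting of subfunctions by a reduction to two-party communication. We adapt to trees a partition argument from the theory of branching programs \cite{AM,BJS}. Separator arguments of this kind were used for planar Boolean circuits by Tur\'an \cite{Tur}.

\section{Preliminaries}

Logarithms are binary, and $[k]=\{1,\dots,k\}$. We use the model of \cite{O2}. A \emph{quantum circuit} $C$ over variables $X$ is a directed acyclic multigraph $(V,E)$ with three kinds of vertices.
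\begin{enumerate}
\item An \emph{input} has one outgoing edge and is labeled by $\ket0$, $\ket1$ or a variable. A variable may label many inputs.
\item A \emph{gate} has $j\le r$ incoming and $j$ outgoing edges and is labeled by a $j$-qubit unitary.
\item An \emph{output} $v$ has one incoming edge and is labeled by a $2\times2$ matrix $0\preceq M_v\preceq I$. If $M_v=I$, the qubit is \emph{discarded}.
\end{enumerate}
The size $|C|$ is the number of gates. A wire leading directly from an input to an output is charged one identity gate, so there are at most $r|C|$ inputs. A \emph{quantum formula} is a circuit whose graph is a tree and in which each gate has at most one undiscarded outgoing qubit. A Boolean formula with binary gates can be turned into a quantum formula with equally many $3$-qubit gates.

For an assignment $\alpha$, let $\Pr(C(\alpha))$ be the expectation of $\bigotimes_v M_v$ in the final state. The circuit \emph{computes} $f$ if $\Pr(C(\alpha))>1/2$ when $f(\alpha)=1$ and $\Pr(C(\alpha))<1/2$ when $f(\alpha)=0$. It has \emph{bounded error} if these thresholds can be replaced by $2/3$ and $1/3$. For $Y\subseteq X$, let $N_f(Y)$ be the number of functions on $\{0,1\}^Y$ that arise from $f$ by fixing the other variables.

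A \emph{tree decomposition} assigns a bag of vertices to each node of a tree. Every edge must lie in a bag, and the bags containing any given vertex must form a nonempty subtree. The circuit has \emph{treewidth} at most $t$ if its undirected graph has a tree decomposition with bags of size at most $t+1$. Unless stated otherwise, $C$ has treewidth at most $t\ge1$ and gates on at most $r$ qubits. We put
\[
w=2r(t+1).
\]

Let $k\ge8$ be a power of two, $b=2\log k$ and $n=kb$. Thus $k=\Theta(n/\log n)$. An $n$-bit input is a list $x_1,\dots,x_k$ of $b$-bit strings, and $Y_i$ is the block of variables of $x_i$. A \emph{collision} is a pair $i<j$ with $x_i=x_j$.

\begin{definition}
The function $\delta_n$ equals $1$ exactly on the inputs without collisions. The function $\pi_n$ is the parity of the number of collisions. An \emph{$\varepsilon$-relaxation} of $\delta_n$ is a Boolean function $f\ge\delta_n$ that differs from $\delta_n$ on at most an $\varepsilon$ fraction of the inputs.
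\end{definition}

\section{Tensor Networks and Their Decompositions}

We use the standard translation of circuits into tensor networks \cite{MS}, in a basis that makes all entries real.

\begin{proposition}\label{prop:tensor}
For each assignment $\alpha$ there are real tensors $\gamma_v$, $v\in V$, with one index in $\{0,1,2,3\}$ for each edge at $v$, such that
\begin{equation}\label{eq:network}
\Pr(C(\alpha))=\sum_{\sigma:E\to\{0,1,2,3\}}\ \prod_{v\in V}\gamma_v(\sigma).
\end{equation}
The tensor $\gamma_v$ depends on $\alpha$ only if $v$ is labeled by a variable, and then only on the value of that variable.
\end{proposition}
\begin{proof}
The four Pauli matrices, divided by $\sqrt2$, form an orthonormal basis of the real space of Hermitian $2\times2$ matrices. For an input or an output, let $\gamma_v$ be the coordinate vector of its density matrix or of $M_v$. For a gate $U$, let $\gamma_v$ be the matrix of $\rho\mapsto U\rho U^\dagger$ in the product basis. This matrix is real because the map preserves Hermitian matrices. Composing the maps in coordinates gives \eqref{eq:network}.
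\end{proof}

For $P\subseteq V$, let $\partial P$ be the set of edges with exactly one end in $P$. Summing $\prod_{v\in P}\gamma_v$ over the indices of the edges inside $P$ gives a tensor $\gamma_P$ with $4^{|\partial P|}$ entries. For any partition of $V$, equation \eqref{eq:network} remains valid with one tensor $\gamma_P$ per part and with the sum restricted to edges between parts. The parts need not be connected.

The next lemma is the usual comparison of carving width with treewidth, with an explicit constant.

\begin{lemma}\label{lem:carving}
There is a rooted binary tree $T$ with leaf set $V$ such that, for every node $u$, the set $V(u)$ of leaves below $u$ satisfies $|\partial V(u)|\le w$.
\end{lemma}
\begin{proof}
Root a tree decomposition with bags of size at most $t+1$. For each vertex $v$, attach a new leaf with bag $\{v\}$ to a node whose bag contains $v$. Duplicate bags until every node has at most two children. Let $V(u)$ be the set of vertices whose new leaves lie below $u$.

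Consider an edge $vv'$ with $v\in V(u)$ and $v'\notin V(u)$, and a bag containing both ends. If this bag is in the subtree of $u$, then $v'$ occurs both inside and outside that subtree. Otherwise $v$ does. In either case the edge has an end in the bag of $u$. Degrees are at most $2r$, so $|\partial V(u)|\le w$. Finally, delete the nodes with $V(u)=\emptyset$ and suppress the nodes with one child.
\end{proof}

The following partition is the one in \cite{O2}, except that we do not split its parts into connected components.

\begin{lemma}\label{lem:parts}
If $S\subseteq V$ has $l\ge1$ elements, then $V\setminus S$ has a partition into at most $2l-1$ sets $P$ with $|\partial P|\le2w$.
\end{lemma}
\begin{proof}
The nonempty sets $V(u)\cap S$ form a laminar family on $l$ points, so there are at most $2l-1$ of them. The nodes that give the same set $Q$ form a vertical path in $T$, with top $u^+$ and bottom $u^-$. Put $P_Q=V(u^+)\setminus V(u^-)$. The subtrees hanging off this path above $u^-$ avoid $S$. Hence $P_Q$ consists exactly of the vertices $v\notin S$ whose lowest ancestor $u$ with $V(u)\cap S\neq\emptyset$ lies on the path. These sets partition $V\setminus S$, and $\partial P_Q\subseteq\partial V(u^+)\cup\partial V(u^-)$.
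\end{proof}

\section{Counting Subfunctions on a Fixed Network}

\begin{theorem}[Warren {\cite[Theorem 3]{War}}]\label{thm:warren}
Let $p_1,\dots,p_s$ be real polynomials of degree at most $D\ge1$ in $\nu\le s$ variables. At the points where none of them vanishes, their signs form at most $(4eDs/\nu)^\nu$ different vectors.
\end{theorem}

\begin{theorem}[Main Technical Theorem]\label{thm:technical}
Let $C$ compute $f$. If the variables in $Y$ label $l\ge1$ inputs of $C$, then
\[
\log N_f(Y)\le2\cdot16^w\cdot|Y|\cdot l.
\]
Consequently, for any disjoint blocks $Y_i$ on each of which $f$ depends,
\begin{equation}\label{eq:nec}
|C|\ge\frac1{2r\cdot16^w}\sum_i\frac{\log N_f(Y_i)}{|Y_i|}.
\end{equation}
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:parts} to the set $S$ of inputs labeled by variables in $Y$. The tensors $\gamma_P$ of the parts have at most $\nu=2l\cdot16^w$ entries in total. These entries depend only on the assignment $\beta$ to $X\setminus Y$. List them as a vector $\theta(\beta)\in\mathbb R^\nu$, padded with zeros.

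The partition does not depend on $\beta$, and neither do the tensors of the vertices in $S$. So \eqref{eq:network} gives, for each $y\in\{0,1\}^Y$, one polynomial $p_y$ of degree at most $D=2l$ such that
\[
\Pr(C(y,\beta))-\tfrac12=p_y(\theta(\beta))\qquad\text{for all }\beta.
\]
These values are nonzero, and their signs determine the subfunction given by $\beta$. Let $s=2^{|Y|}$. If $s\ge\nu$, Theorem \ref{thm:warren} gives $N_f(Y)\le(4es/16^w)^\nu\le s^\nu$. If $s<\nu$, then $N_f(Y)\le2^s\le s^\nu$. This proves the first claim. The second follows by summing over the blocks, since $C$ has at most $r|C|$ inputs.
\end{proof}

\section{Lower and Upper Bounds for Element Distinctness}

\subsection{The Lower Bound}

\begin{lemma}\label{lem:entropy}
Every $\frac1{10}$-relaxation $f$ of $\delta_n$ satisfies $\sum_i\log N_f(Y_i)\ge\frac12k(k-1)\log k$, where the sum is over the blocks on which $f$ depends.
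\end{lemma}
\begin{proof}
The fraction of inputs with exactly one collision is
\[
\binom k2\frac1{k^2}\prod_{j=0}^{k-2}\Bigl(1-\frac j{k^2}\Bigr)\ge\frac7{16}\cdot\frac12>\frac15.
\]
So $f$ rejects at least half of these inputs. Let $\rho_i$ be the fraction it rejects among those whose collision involves $i$. Then $\sum_i\rho_i\ge k/2$.

Fix $i$. Give the strings $x_j$, $j\ne i$, uniformly random distinct values, and let $A$ be the set of these values. Let $Z$ be the set of values of $x_i$ that $f$ then rejects. We have $Z\subseteq A$ because $f\ge\delta_n$, and so $\Ex|Z|=(k-1)\rho_i$. For each fixed set $Z_0$,
\[
\Pr[Z=Z_0]\le\Pr[Z_0\subseteq A]\le k^{-|Z_0|}.
\]
The entropy of $Z$ is therefore at least $(k-1)\rho_i\log k$. It is also at most $\log N_f(Y_i)$. If $\rho_i>0$, then $f$ depends on $Y_i$. Summing over these $i$ proves the lemma.
\end{proof}

Substituting this estimate into \eqref{eq:nec}, with $|Y_i|=2\log k$, gives the lower bound.

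\begin{theorem}\label{thm:lower}
If $C$ computes $\delta_n$, or any $\frac1{10}$-relaxation of $\delta_n$, then
\[
|C|\ge\frac{k(k-1)}{r\cdot2^{8r(t+1)+3}}.
\]
\end{theorem}

\subsection{The Upper Bound}

A \emph{$q$-qubit program} has $q$ memory qubits, initially $\ket0$. Each step applies a unitary to at most three qubits. Each of these is either a memory qubit or a fresh input, which is discarded after the step. At the end one memory qubit is measured with an operator $0\preceq M\preceq I$.

\begin{lemma}\label{lem:program}
If $r\ge3$ and $q\le rt/5$, a $q$-qubit program with $L$ steps can be implemented by a circuit of treewidth at most $t$ with $L$ gates on at most $r$ qubits.
\end{lemma}
\begin{proof}
Since $\lfloor r/3\rfloor\ge r/5$, we can divide the memory into at most $t$ registers of at most $\lfloor r/3\rfloor$ qubits. Omit unused registers. Extend each step by the identity to the whole of every register it touches. The resulting gate acts on at most $r$ qubits.

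Let the $j$-th bag contain gate $j$ and, for each register, the last earlier gate that touched it. Each bag has at most $t+1$ elements, each gate occupies an interval of bags, and every edge between gates lies in a bag. Inputs and outputs have degree one and are added in pendant bags of size two.
\end{proof}

A program can reset a qubit by swapping it with a fresh $\ket0$. It can measure a qubit by applying a controlled NOT onto a fresh $\ket0$. Hence, with one spare qubit and $O(1)$ steps, it can overwrite a memory bit with a fair coin, or with any function of two memory bits or variables.

Let $g\le k/2$ be a power of two, and divide $[k]$ into $k/g$ groups of size $g$. A \emph{bucket} is a union of two groups. There are fewer than $(k/g)^2$ buckets, and every pair of indices lies in some bucket.

\begin{lemma}\label{lem:guess}
For every such $g$, the function $\delta_n$ is computed by a program with $O(k^2b/g)$ steps and at most $c_0\log(2g)$ qubits, where $c_0$ is an absolute constant.
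\end{lemma}
\begin{proof}
For each bucket in turn, choose two independent uniform positions $i,j$ in it, using $2\log(2g)$ coins. Compare $x_i$ and $x_j$ bit by bit, and raise a flag if $i\ne j$ and $x_i=x_j$.

To fetch a given bit of $x_i$, traverse depth first the complete binary tree whose leaves are the $2g$ positions. Keep one bit per level, recording whether the current node on that level is a prefix of $i$. At leaf $a$, multiply this indicator by the required bit of $x_a$, and add the product to an accumulator. This takes $O(g)$ steps. A bucket therefore takes $O(gb)$ steps, and its memory can be reused.

Without collisions the flag is never raised. With a collision it is raised with probability at least $\rho=(2g)^{-2}$. Measure the flag with $M=\frac{1+\rho}2\ket0\bra0$. The acceptance probability is $(1+\rho)/2$ in the first case and at most $(1-\rho^2)/2$ in the second.
\end{proof}

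\begin{theorem}[Main Theorem]\label{thm:main}
For all $r\ge3$ and $t\ge1$,
\[
\Omega\left(\frac{n^2}{2^{O(rt)}\log^2 n}\right)\le\size(n,r,t)\le O\left(n+\frac{n^2}{2^{\Omega(rt)}\log n}\right).
\]
In particular, $\size(n,r,t)=n^2/2^{\Theta(rt)}$ for $\log\log n\le rt\le\log n$, and $\size(n,r,t)=O(n)$ once $rt$ exceeds a sufficiently large constant times $\log n$.
\end{theorem}
\begin{proof}
The lower bound is Theorem \ref{thm:lower}. If $rt<5c_0$, the Boolean formula that compares all pairs gives the upper bound $O(k^2b)=O(n^2/\log n)$. Otherwise, take the largest power of two $g\le k/2$ with $c_0\log(2g)\le rt/5$, and apply Lemmas \ref{lem:program} and \ref{lem:guess}. Either $g=k/2$ and the size is $O(n)$, or $g\ge2^{rt/(5c_0)}/4$.

For $\log\log n\le rt\le\log n$ we have $\log^2 n\le4^{rt}$ and $n\le n^2/2^{rt}$. In this range both bounds have the form $n^2/2^{\Theta(rt)}$.
\end{proof}

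\subsection{Bounded Error}

The program above has a very small advantage over $1/2$. An exponential saving is still possible with bounded error, by searching for a colliding index with Grover's algorithm, in the spirit of \cite{BDH}.

\begin{theorem}\label{thm:grover}
For $r\ge3$ and $t\ge1$, the function $\delta_n$ has bounded-error circuits of treewidth at most $t$ with $(n^{3/2}+n^2/2^{\Omega(rt)})\log^{O(1)}n$ gates on at most $r$ qubits.
\end{theorem}
\begin{proof}
For each power of two $g$ with $b\le g\le k/2$, we give a program with $O(\log g)$ qubits and $k^2g^{-1/2}\log^{O(1)}n$ steps. The theorem follows by taking the largest $g$ allowed by Lemma \ref{lem:program}. If no such $g$ is allowed and $n$ is large, then $2^{rt}=\log^{O(1)}n$, and the Boolean formula suffices.

Fix a bucket and let $m=\lceil\log(200g^2b)\rceil=O(\log g)$. Choose $\xi\in\mathbb F_{2^m}$ uniformly, replace it by $1$ if it is $0$, and compute $\xi^{-1}$ classically. The \emph{fingerprint} of $x_a$ is $\sum_s x_{a,s}\xi^{s-1}$. Two unequal strings of the bucket share a fingerprint with probability at most $(1+\binom{2g}2(b-1))/2^m\le1/100$ in total. Horner's rule computes a fingerprint reversibly with $O(m)$ qubits and $O(bm^3)$ steps. Indeed, multiplication by $\xi$ can be done as $(z,0)\mapsto(z,\xi z)\mapsto(0,\xi z)$, where each arrow adds a bilinear function of stored values.

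Call a position \emph{marked} if its fingerprint occurs at least twice in the bucket. A position $i$ held in superposition is tested in two passes, each of which computes and uncomputes every fingerprint. The first pass copies the fingerprint of $x_a$ into a register, controlled on $a=i$. The second counts the fingerprints equal to that register. After reading off the answer, we undo both passes. The test takes $g\log^{O(1)}n$ steps. Variable inputs are basis states used only as controls, so discarding them preserves coherence.

Let $J$ be the least power of two with $J\ge\sqrt{2g}$. If a marked position exists, then a uniformly random number $j\in\{0,\dots,J-1\}$ of Grover iterations finds one with probability at least $1/4$ \cite[Lemma 2]{BBHT}. We lay out $J$ iterations, enable the first $j$, measure, and test the outcome. Such a trial succeeds with probability at least $1/4$ if the bucket has a collision, and at most $1/100$ otherwise.

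By counting successes in $O(\log k)$ independent trials, we decide the bucket with error at most $1/(4k^2)$. The counter needs $O(\log\log k)=O(\log g)$ bits. A bucket costs $g^{3/2}\log^{O(1)}n$ steps, and a union bound over the buckets completes the proof.
\end{proof}

\section{Optimality of the Logarithmic Factor}

\subsection{Small Formulas for Relaxations of Element Distinctness}

By Lemma \ref{lem:entropy} and Ne\v{c}iporuk's theorem, Boolean formulas for $\frac1{10}$-relaxations of $\delta_n$ have size $\Omega(n^2/\log n)$. We show that quantum formulas nearly attain the smaller bound of Theorem \ref{thm:lower}. We use the familiar representation of a real number by the bias of a coin.

\begin{lemma}\label{lem:arith}
Let $F$ be a formula with $L$ leaves, built from $+$, $\times$, variables and real constants, that is nonzero on Boolean inputs. Then a quantum formula with $O(L)$ gates on at most three qubits computes the predicate $F>0$.
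\end{lemma}
\begin{proof}
Rewrite each variable $x$ as $(1-\tilde x)/2$, where $\tilde x=(-1)^x$. For each subformula $G$ we produce a random bit $B_G$ with $\Ex(-1)^{B_G}=\lambda_GG$, where $\lambda_G>0$ does not depend on the input.

For $\tilde x$, use the bit $x$. For a constant $c$, use a coin with $\lambda=1/(1+|c|)$. For $G\times H$, use $B_G\oplus B_H$. For $G+H$, select $B_G$ with probability $\lambda_H/(\lambda_G+\lambda_H)$ and $B_H$ otherwise, which gives $\lambda=\lambda_G\lambda_H/(\lambda_G+\lambda_H)$.

Each coin is a rotated $\ket0$ and is used once. The other operations are controlled NOTs and controlled swaps. They permute basis states, so the classical analysis applies. Accept when $B_F=0$.
\end{proof}

\begin{theorem}\label{thm:relax}
For large $n$, some $\frac1b$-relaxation of $\delta_n$ is computed by a quantum formula with $O(n^2\log\log n/\log^2 n)$ gates on at most three qubits.
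\end{theorem}
\begin{proof}
Use buckets with $b\le g<2b$, and put $c=3\log g\le b$. The product
\[
\omega_{ij}=\prod_{s=1}^c\bigl(1-(x_{i,s}-x_{j,s})^2\bigr)
\]
indicates whether $x_i$ and $x_j$ have the same first $c$ bits. Let $z_i=\sum_{s=1}^b2^sx_{i,s}$. For a bucket $B$, with all indices ranging over $B$, put
\[
\Sigma_B=\sum_{i<j}\omega_{ij},\qquad
\Delta_B=\sum_{i<j}\omega_{ij}(z_i-z_j)=\sum_iz_i\Bigl(\sum_{j>i}\omega_{ij}-\sum_{j<i}\omega_{ji}\Bigr).
\]
The last expression uses each $z_i$ once. So both quantities have formulas of size $O(g^2c+gb)=O(g^2\log b)$, and
\[
F=\prod_B\bigl((\Sigma_B-1)^2+\Delta_B^2\bigr)-\tfrac12
\]
has a formula of size $O(k^2\log b)$. Apply Lemma \ref{lem:arith} to $F$.

Each factor of the product is a nonnegative integer. It vanishes exactly when its bucket has a unique pair with equal prefixes, and that pair is a collision. Thus $F>0$ on all inputs without collisions.

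For each pair $i<j$, fix a bucket containing it. If $x_i=x_j$ and $F>0$, this bucket has a second pair with equal prefixes. On a uniform input conditioned on $x_i=x_j$, any other pair has equal prefixes with probability $2^{-c}$. The fraction of errors is therefore at most
\[
\binom k2\frac1{k^2}\binom{2g}2\frac1{g^3}\le\frac1g\le\frac1b.\qedhere
\]
\end{proof}

\subsection{A Function of Complexity $\Theta(n^2/\log^2 n)$}

We now show that the denominators $|Y_i|$ in \eqref{eq:nec} are needed even for bounded-error formulas. Write $\|z\|$ for the distance from $z$ to the nearest integer. The next lemma adapts the triangular constructions used for coin weighing \cite{Lin,Bsh}.

\begin{lemma}\label{lem:interp}
Let $m$ be a positive multiple of $8$. There is an explicit set $\Lambda\subseteq\{-1,0,1\}^m$ of size at least $m2^m/16$ with the following property. For every $\tau:\Lambda\to\{0,1\}$ there is a multilinear polynomial $p$, with coefficients in $[0,1)$ that are multiples of $2^{-m-5}$, such that
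\[
\|p(\eta)-\tau(\eta)/2\|\le1/16\qquad\text{for all }\eta\in\Lambda.
\]
\end{lemma}
\begin{proof}
Let $A\subseteq[m]$ with $|A|\ge m/2$, and let $0\le j<m/8$. Let $A_j$ consist of the $4j$ smallest elements of $A$. Define $\eta(A,j)$ to be $0$ on $A_j$, $-1$ on $A\setminus A_j$, and $1$ outside $A$. These points are distinct, and $\Lambda$ is the set of all of them.

A multilinear polynomial is specified by arbitrary real values on $\{-1,1\}^m$. Let $P_A$ be its value at the point that is $-1$ exactly on $A$. By multilinearity,
\[
p(\eta(A,j))=16^{-j}\sum_{Z\subseteq A_j}P_{A\setminus Z}.
\]
Set $P_A=0$ for $|A|<m/2$, and choose the other values in order of increasing $|A|$. When $A$ is reached, all terms on the right except $P_A$ are already fixed.

Start with $P_A=\tau(\eta(A,0))/2$. Then, for $j=1,\dots,m/8-1$ in turn, add $a_j16^{j-1}$ to $P_A$, where $a_j\in\{0,\dots,15\}$. This changes $p(\eta(A,j'))$ by an integer for each $j'<j$, and it changes $p(\eta(A,j))$ by $a_j/16$. Choose $a_j$ to bring the latter within $1/32$ of its target modulo $1$.

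Monomials take values in $\{-1,0,1\}$ on $\Lambda$, so we may reduce the coefficients of $p$ modulo $1$. Rounding the $2^m$ coefficients down to multiples of $2^{-m-5}$ adds an error of at most $1/32$.
\end{proof}

Let $d$ be a sufficiently large integer constant, and put $K=2^{dm}$ and $L=2^mK$. We define a function $h$ whose input has two parts.
\begin{enumerate}
\item A \emph{table} of multilinear polynomials $p_v(\eta)=\sum_{A\subseteq[m]}\theta_{v,A}\prod_{s\in A}\eta_s$, one for each $v\in\{0,1\}^{dm}$. Each coefficient lies in $[0,1)$ and is given by $m+5$ binary digits.
\item Blocks $Y_1,\dots,Y_L$ of $(d+2)m$ bits each. As in Andreev's function \cite{And}, their bitwise parity is an \emph{address}. We read it as a pair $(v,\eta)$, decoding each coordinate of $\eta$ by a fixed surjection $\{0,1\}^2\to\{-1,0,1\}$.
\end{enumerate}
An input is \emph{valid} if $\eta\in\Lambda$ and, for all $v'$ and all $\eta'\in\Lambda$, the value $p_{v'}(\eta')$ is within $1/16$ of $0$ or $1/2$ modulo $1$. Let $h=1$ exactly when the input is valid and $\|p_v(\eta)-1/2\|\le1/16$. In this subsection $n=\Theta(Lm)$ denotes the input length of $h$, so $L=\Theta(n/\log n)$.

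\begin{theorem}\label{thm:exact}
The function $h$ satisfies $\sum_i\log N_h(Y_i)=\Omega(n^2/\log n)$. It has a bounded-error quantum formula with $O(n^2/\log^2 n)$ gates on at most three qubits. For all fixed $r\ge3$ and $t\ge1$, its minimum circuit size is $\Theta(n^2/\log^2 n)$, with or without bounded error.
\end{theorem}
\begin{proof}
Set all blocks except $Y_i$ to zero. By Lemma \ref{lem:interp}, the table can realize any pattern of values of $h$ on the $K|\Lambda|\ge Lm/16$ addresses with $\eta\in\Lambda$. Thus $\log N_h(Y_i)\ge Lm/16$. This proves the first claim, and \eqref{eq:nec} gives the lower bound $\Omega(L^2)$. It remains to build a formula of size $O(L^2)$. Below, the constants in $2^{O(m)}$ do not depend on $d$.

\emph{Validity.} Each address bit has a formula of size $O(L)$, so the test $\eta\in\Lambda$ costs $2^{O(m)}L$ gates. For fixed $v'$ and $\eta'$, the value $p_{v'}(\eta')$ is a signed sum of at most $2^m$ numbers of $m+5$ bits. Iterated addition and comparison have logarithmic depth \cite{Weg}, so this value is checked by a Boolean formula of size $2^{O(m)}$. In total, validity costs $2^{O(m)}L$ gates.

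\emph{Expanding the value.} Write $\prod_{s\in A}\eta_s=(\epsilon_{A,1}+\epsilon_{A,2})/2$, where $\epsilon_{A,1},\epsilon_{A,2}\in\{-1,1\}$ are functions of $\eta$. For $J\subseteq[dm]$, let $\chi_J(v)=(-1)^{\sum_{s\in J}v_s}$ and $\hat\theta_{J,A}=K^{-1}\sum_{v'}\chi_J(v')\theta_{v',A}$. Fourier inversion gives
\[
p_v(\eta)=\sum_{A\subseteq[m]}\sum_{i=1}^2\sum_{J\subseteq[dm]}\bigl(\epsilon_{A,i}\chi_J(v)\bigr)\frac{\hat\theta_{J,A}}2=\sum_{j=1}^{2L}\sigma_j\phi_j.
\]
Here $\sigma_j\in\{-1,1\}$ depends only on the address, and $\phi_j$ is a fixed real linear combination of $K(m+5)$ table bits. We list the terms by $(A,i)$, and for each $(A,i)$ we list the sets $J$ in Gray code order. Put $\sigma_0=\sigma_{2L+1}=1$.

\emph{Accumulating the phase.} We use a single working qubit, as in the one-qubit model of \cite{CKP}. Let $Q(\phi)=\mathrm{diag}(e^{-\mathrm i\pi\phi},e^{\mathrm i\pi\phi})$. Conjugation by NOT turns $Q(\phi)$ into $Q(-\phi)$. Apply $Q(\phi_1),\dots,Q(\phi_{2L})$ in order. For $0\le j\le2L$, insert a NOT after the first $j$ rotations, controlled on $\sigma_j\ne\sigma_{j+1}$. The product is $Q(p_v(\eta))$.

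Start the qubit in $\ket0$ and apply a Hadamard gate before and after this sequence. The outcome is then $1$ with probability $\sin^2(\pi p_v(\eta))$. A Toffoli gate takes its conjunction with the validity bit. The resulting formula computes $h$ with error at most $\sin^2(\pi/16)<0.04$.

\emph{Size.} Each $Q(\phi_j)$ is a product of $K(m+5)\le L$ rotations, each controlled by one table bit. The rotations thus cost $O(L^2)$ gates. Inside a Gray code, the condition $\sigma_j\ne\sigma_{j+1}$ is a single bit of $v$, so these conditions also cost $O(L^2)$ gates. Each of the other $2^{m+1}+1$ conditions is the parity of a function of $\eta$ and some bits of $v$. Together they cost at most $d\,2^{O(m)}L$ gates. For $d$ large enough, the total is $O(L^2)$.
\end{proof}

\begin{remark}\label{rem:klauck}
The subfunctions of $h$ on each $Y_i$ shatter $\Omega(n)$ points. Their VC-dimensions therefore sum to $\Omega(n^2/\log n)$. According to \cite[Theorem 6.10, arXiv numbering]{Kla}, this sum is an asymptotic lower bound for the size of bounded-error quantum formulas. Theorem \ref{thm:exact} contradicts that general statement. It does not decide whether the lower bound of \cite[Theorem 6.11]{Kla} for a particular function is true.
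\end{remark}

\section{Superlinear Lower Bounds Beyond Logarithmic Treewidth}

The following lemma carries a second-moment argument for branching programs \cite{BJS} over to the tree of Lemma \ref{lem:carving}.

\begin{lemma}\label{lem:split}
Let $R\ge1$ be an integer with $k\ge2^7R4^R$. Let $Z_1,\dots,Z_k\subseteq V$ be disjoint nonempty sets of total size at most $Rk$. Then there is a set $A\subseteq V$ with $|\partial A|\le2^7R^24^Rw$ such that each of $A$ and $V\setminus A$ contains at least $k/4^{R+1}$ of the sets $Z_i$.
\end{lemma}
\begin{proof}
Call $Z_i$ \emph{light} if $|Z_i|\le2R$. At least $k/2$ sets are light. Mark their vertices, and put $\ell=k/(2^7R4^R)\ge1$.

While at least $\ell$ marked vertices remain, choose a lowest node $u$ of $T$ with at least $\ell$ remaining marked vertices below it. Remove all remaining vertices of $V(u)$ as one piece. The vertices left at the end form a last piece. Each piece has fewer than $2\ell$ marked vertices, and at most $Rk/\ell=2^7R^24^R$ nodes are chosen. An edge between two pieces lies in $\partial V(u)$ for some chosen $u$. So every union of pieces satisfies the required bound on its boundary.

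Put each piece into $A$ independently with probability $1/2$. Let $W$ count the light sets contained in $A$. Its mean $\mu$ is at least $k/(2\cdot4^R)$. A light set shares a piece with at most $4R\ell$ light sets, itself included, so the variance of $W$ is at most $4R\ell\mu$. By Chebyshev's inequality,
\[
\Pr[W<\mu/2]\le16R\ell/\mu\le1/4.
\]
The same holds for $V\setminus A$, so some choice of $A$ works for both.
\end{proof}

We need two results from communication complexity. Forster \cite{For} proved that a real matrix with sign pattern $(-1)^{\langle\alpha,\beta\rangle}$, where $\alpha,\beta\in\{0,1\}^q$, has rank at least $2^{q/2}$. Razborov \cite{Raz} proved that bounded-error quantum protocols for disjointness of two subsets of $[q]$ exchange $\Omega(\sqrt q)$ qubits.

\begin{theorem}\label{thm:large}
If $C$ computes $\pi_n$, then $|C|=\Omega\bigl(\frac nr\log\frac k{rt}\bigr)$. If $C$ computes $\delta_n$ with bounded error, then $|C|=\Omega\bigl(\frac nr\log\frac{\sqrt k}{rt}\bigr)$.
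\end{theorem}
\begin{proof}
Divide the $b$ bit positions into $b/2$ pairs, and fix one pair. Let $Z_i$ be the set of inputs labeled by these two bits of $x_i$. It is nonempty, since both functions depend on every variable. Put $R=\lceil\sum_i|Z_i|/k\rceil$. We claim that $k\le2^{O(R)}rt$ in the first case, and that $\sqrt k\le2^{O(R)}rt$ in the second.

The claim is clear if $k<2^7R4^R$. Otherwise Lemma \ref{lem:split} gives a set $A$ and distinct indices $i_1,\dots,i_q,j_1,\dots,j_q$, where $q\ge k/4^{R+1}$, such that $Z_{i_a}\subseteq A$ and $Z_{j_a}\cap A=\emptyset$ for all $a$.

Fix the other $b-2$ positions so that two strings agree on them exactly when their indices form a pair $\{i_a,j_a\}$. This is possible because $2^{b-2}\ge k$. Complete the unpaired strings arbitrarily. Given $\alpha,\beta\in\{0,1\}^q$, set the two free bits of $x_{i_a}$ to $00$ if $\alpha_a=1$, and to $01$ otherwise. Set those of $x_{j_a}$ to $00$ if $\beta_a=1$, and to $10$ otherwise. The number of collisions is now $\sum_a\alpha_a\beta_a$. The inputs in $A$ depend only on $\alpha$, and the others only on $\beta$.

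Suppose that $C$ computes $\pi_n$. Its acceptance probability is the inner product of $\gamma_A$ and $\gamma_{V\setminus A}$. Hence the matrix with entries $\frac12-\Pr(C(\alpha,\beta))$ has rank at most $4^{|\partial A|}+1$. Its sign pattern is $(-1)^{\langle\alpha,\beta\rangle}$, so Forster's theorem gives $q\le4|\partial A|+2$.

Suppose instead that $C$ computes $\delta_n$ with bounded error. Let one party simulate the vertices in $A$ and another the remaining vertices, sending one qubit for each edge of $\partial A$. Each party measures its outputs with $\{M_v,I-M_v\}$. One more bit tells them whether all measurements accepted. This protocol decides disjointness, so $\sqrt q=O(|\partial A|+1)$.

In both cases the claim follows from $|\partial A|\le2^{O(R)}rt$. Thus $R=\Omega(\log(k/(rt)))$ in the first case and $R=\Omega(\log(\sqrt k/(rt)))$ in the second. The chosen pair of positions labels at least $Rk/2$ inputs. Summing over the $b/2$ pairs and dividing by $r$ proves the theorem.
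\end{proof}

Planar graphs with $s$ vertices have treewidth $O(\sqrt s)$, by the separator theorem \cite{LT}. Therefore planar quantum circuits for $\pi_n$ with gates of constant arity have size $\Omega(n\log n)$, even though variables may be repeated and the error is unbounded.

\section{Final Comments and Open Problems}

We have determined the size of quantum circuits for element distinctness up to the constant in the exponent when $\log\log n\le rt\le\log n$, and up to a factor of $\log n$ when $r$ and $t$ are constant. The main remaining question is whether $\size(n,r,t)=\Theta(n^2/\log n)$ in the latter case. Our results constrain a proof of this statement. By Theorem \ref{thm:exact}, it cannot come from a general improvement of inequality \eqref{eq:nec}. By Theorem \ref{thm:relax}, it must distinguish $\delta_n$ from a function that differs from it, on one side, on an $O(1/\log n)$ fraction of the inputs.

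Two other questions concern larger treewidth. What is the correct constant in the exponent of $2^{\Theta(rt)}$? And what is the bounded-error complexity of $\delta_n$ for constant $r$ and treewidth $\log^2 n$? Theorems \ref{thm:grover} and \ref{thm:large} place it between $\Omega(n\log n)$ and $n^{3/2}\log^{O(1)}n$.

\end{document}
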